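# A short proof of the Das–Rajan theorem on rate-1/2 complex orthogonal designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Rajan constructed rate-1/2 scaled complex orthogonal designs with $n$ columns and decoding delay $\nu(n)$, half the delay of the designs of Tarokh, Jafarkhani and Calderbank. We give a self-contained proof of about one page. We read the classical Hurwitz–Radon vectors as complex vectors of half the length, stack each on its conjugate, and multiply some of the resulting columns by $-i$. The same argument covers every $n\ge2$ and directly gives designs with no zero entry.

## 1. Introduction

Let $x=(x_0,\dots,x_{k-1})^T$ be a vector of complex variables. A *scaled complex orthogonal design* (scaled COD) of size $[p,n,k]$ is a $p\times n$ matrix $G$ with

$$G^HG=(|x_0|^2+\dots+|x_{k-1}|^2)\,I_n,$$

in which each column is of one of two kinds:

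- *unscaled*, with entries among $0,\ \pm x_r,\ \pm\bar x_r$;
- *scaled*, with entries among $0,\ \pm x_r/\sqrt2,\ \pm\bar x_r/\sqrt2$.

This is the definition of [1], where any set of columns, including all of them, may be scaled. Sums of variables and coefficients $\pm i$ are not allowed. The *rate* is $k/p$ and the *decoding delay* is $p$.

Put $\nu(n)=2^{d(n)}$, where

$$d(1),\dots,d(8)=0,1,2,2,3,3,3,3,\qquad d(n+8)=d(n)+4.$$

**Theorem.** *For every $n\ge2$ there is a scaled COD of size $[\nu(n),\,n,\,\nu(n)/2]$, that is, of rate $1/2$ and delay $\nu(n)$. It can be chosen with no zero entry.*

The first sentence is the main theorem of Das and Rajan [1, Theorem 4], and the second is [1, Theorem 7]. Their statement nominally includes $n=1$. That case must be excluded, because $\nu(1)=1$ and a design with one row cannot have rate exactly $1/2$. The design $(x_0)$ has delay $1$ and rate $1$.

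### Previous work

Tarokh, Jafarkhani and Calderbank [2] substitute complex variables into a rate-1 real orthogonal design and stack the result on its conjugate. This gives rate $1/2$ and delay $2\nu(n)$.

Das and Rajan [1] halve this delay in three stages. They first construct square real designs from sign functions, defined by lookup tables and two's complements and verified by case analysis. From these they derive two matched families of rate-1 real designs. They then substitute column vectors into these families and join the result to copies of two $8\times8$ complex designs. A further step removes the zeros.

Adams et al. [3] construct "balanced" rate-1/2 designs, and zero-free variants, with delay $2^{\lceil n/2\rceil}$. This equals $\nu(n)$ for $n\equiv2,\dots,6\pmod 8$ and $2\nu(n)$ otherwise. Balanced designs cannot do better [3, 4].

Morier-Genoud and Ovsienko [5] obtain the Das–Rajan parameters for $n\not\equiv1\pmod8$ from a cubic function on binary vectors. They enlarge a real design whose rows, columns and variables are paired by an involution, and then replace $2\times2$ blocks by complex variables. They note that the case $n\equiv1\pmod8$ escapes their technique.

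I know of no earlier proof for all $n$ other than that of Das and Rajan.

### What is new

The contribution is the proof. Conjugate stacking comes from [2], and pairing real variables into complex ones is standard and is used in [5]. The new observation is that, for Hurwitz–Radon matrices in their usual Kronecker form, these two operations leave a forbidden coefficient $\pm i$ only as a common factor of an entire column. It can therefore be divided out. Each column is treated separately, so there are no blocks to match and no exceptional residue class.

The lemma below is the classical existence theorem for Hurwitz–Radon matrices, in the Kronecker form of Geramita and Pullman [6]. Its cyclic list of seven matrices is the familiar one from [7, Appendix 5.B]. We prove the lemma in full, so Section 2 relies on no cited result.

## 2. The proof

Consider the four real matrices

$$
I=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
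J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

A *word* of length $a$ is a Kronecker product of $a$ of these letters. We write words by concatenation, so $IXJ$ means $I\otimes X\otimes J$, and $I^a$ is the identity word of length $a$. Every word is a signed permutation matrix. A word with an odd number of $J$'s is skew-symmetric.

Two words of the same length *clash* at a position if their letters there are different and neither is $I$. Clashing letters anticommute, and all other pairs of letters commute. Hence two words that clash at exactly one position anticommute.

**Lemma.** *For every $n\ge1$ there are $n-1$ pairwise anticommuting skew-symmetric words of length $d(n)$.*

*Proof.* For $n=1$ take the empty list. For $2\le n\le8$ take $n-1$ words from the appropriate row:

$$
\begin{array}{ll}
\text{length 1:}& J;\\
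\text{length 2:}& JI,\ XJ,\ ZJ;\\
\text{length 3:}& JJJ,\ IXJ,\ XJI,\ JIX,\ IZJ,\ ZJI,\ JIZ.
\end{array}
$$

Each word has an odd number of $J$'s. Any two words in the second row clash only at position 1. The third row is invariant under cyclic shifts of the positions, so it suffices to check pairs containing $IXJ$ or $IZJ$. Each of these two words clashes with $JIX$ and $JIZ$ only at position 3, and with the remaining four words only at position 2.

Call the words in the third row $E_1,\dots,E_7$. Given words $F_1,\dots,F_{n-1}$ of length $a=d(n)$ for $n$, take for $n+8$ the following $n+7$ words of length $a+4$:

$$I^a\,Z\,E_r\quad(1\le r\le7),\qquad I^a\,J\,III,\qquad F_j\,X\,III\quad(1\le j\le n-1).\tag{1}$$

They are skew-symmetric. Two words of the same type anticommute because the $E_r$, or the $F_j$, do. Two words of different types clash only at position $a+1$. ∎

*Proof of the Theorem.* Let $n\ge2$, $p=\nu(n)$ and $k=p/2$. Let $W_1,\dots,W_{n-1}$ be words as in the Lemma, and let $W_0$ be the identity of order $p$. Each $W_j$ is orthogonal, and $W_j^TW_l+W_l^TW_j=0$ for $j\ne l$. Therefore

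$$(W_jy)\cdot(W_ly)=\delta_{jl}\,\|y\|^2\qquad(y\in\mathbb R^p).\tag{2}$$

Identify $y\in\mathbb R^p$ with $x\in\mathbb C^k$ by $x_r=y_{2r}+iy_{2r+1}$ for $0\le r<k$. The real dot product becomes the real part of the Hermitian product. On $\mathbb R^2=\mathbb C$, the letters $I,J,Z,X$ act respectively as

$$z\mapsto z,\qquad z\mapsto iz,\qquad z\mapsto\bar z,\qquad z\mapsto i\bar z.$$

Split off the last letter of $W_j$, writing $W_j=M_j\otimes P_j$. Here $M_j$ is a $k\times k$ signed permutation matrix, with $M_j=(1)$ if $k=1$. The matrix $W_j$ applies $P_j$ to every complex coordinate and then applies $M_j$. So $W_jy$ is identified with

$$v_j=c_ju_j,\qquad\text{where }\ c_j\in\{1,i\}\ \text{ and }\ u_j\in\{M_jx,\ M_j\bar x\}.$$

Let $G$ be the $p\times n$ matrix with columns

$$g_j=\frac{\bar c_j}{\sqrt2}\begin{pmatrix}v_j\\ \bar v_j\end{pmatrix}
=\frac1{\sqrt2}\begin{pmatrix}u_j\\ \bar c_j^{\,2}\,\bar u_j\end{pmatrix}
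\qquad(0\le j<n).\tag{3}$$

Since $\bar c_j^{\,2}=\pm1$, the second expression shows that every entry of $G$ is $\pm x_r/\sqrt2$ or $\pm\bar x_r/\sqrt2$, and that each variable occurs exactly twice in each column. The first expression and (2) give

$$g_j^Hg_l=c_j\bar c_l\,\operatorname{Re}(v_j^Hv_l)
=c_j\bar c_l\,(W_jy)\cdot(W_ly)=\delta_{jl}\,\|x\|^2 .$$

Thus $G$ is a scaled COD of size $[p,n,p/2]$ with no zero entry. ∎

## 3. Examples and a remark

Nothing in this section is needed for the proof.

**The explicit rule.** Formula (3) assigns to the word $M\otimes P$ the following column, divided by $\sqrt2$:

$$
\begin{array}{c|cccc}
P& I&J&Z&X\\ \hline
\text{upper half}& Mx& Mx& M\bar x& M\bar x\\
\text{lower half}& M\bar x& -M\bar x& Mx& -Mx
\end{array}
$$

**Four antennas.** The words $II,\ JI,\ XJ,\ ZJ$ give the $[4,4,2]$ design

$$
\frac1{\sqrt2}\begin{pmatrix}
x_0&-x_1&x_1&x_0\\
x_1&x_0&x_0&-x_1\\
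\bar x_0&-\bar x_1&-\bar x_1&-\bar x_0\\
\bar x_1&\bar x_0&-\bar x_0&\bar x_1
\end{pmatrix}.
$$

**Nine antennas.** This is the first case not covered by [3] or [5]. Any list of words satisfying the Lemma may be used in (3). The identity together with $IIIJ,\ E_1\otimes X,\dots,E_7\otimes X$ gives, for $x\in\mathbb C^8$, the $[16,9,8]$ design

$$
\frac1{\sqrt2}\begin{pmatrix}
x&x&E_1\bar x&\cdots&E_7\bar x\\
\bar x&-\bar x&-E_1x&\cdots&-E_7x
\end{pmatrix}.
$$

**Unscaled columns.** Before its zeros are removed, the design in [1] for $n\ge9$ has eight unscaled columns and $n-8$ scaled columns without zeros. The theorem does not require this form, but our construction yields it as well.

Take the identity word and the seven words $I^aZE_r$ in (1). Name them by their last three letters and pair them as

$$\{III,\ IZJ\},\quad\{IXJ,\ ZJI\},\quad\{XJI,\ JJJ\},\quad\{JIX,\ JIZ\}.$$

The letters $I$ and $Z$ agree entrywise up to sign, as do $J$ and $X$. So within each pair the two matrices $M$ agree entrywise up to sign. Moreover, the two last letters lie both in $\{I,J\}$ or both in $\{Z,X\}$.

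By the explicit rule, the two corresponding columns $g,g'$ agree entrywise up to sign. Hence $(g+g')/\sqrt2$ and $(g-g')/\sqrt2$ are unscaled columns. Replacing $g,g'$ by them multiplies $G$ on the right by a real orthogonal matrix, which preserves $G^HG=\|x\|^2I_n$. Doing this for all four pairs gives eight unscaled columns and leaves the other $n-8$ unchanged.
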